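# Data-driven stabilization of polynomial systems without a common density function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Camlibel, Carloni and van Waarde design controllers for unknown polynomial systems from noisy data by searching for one density function shared by all systems compatible with the data. We show that the density need not be shared. Replacing each unknown parameter by differentiation with respect to a controller state turns a family of densities, one per system, into a single linear inequality. Its solutions give an explicit dynamic controller under which almost all trajectories of every compatible system converge to zero. We characterize exactly the polynomial families for which this construction works. We then give a hierarchy of sum of squares programs in which no denominator has to be guessed. It is feasible whenever every compatible system, together with its lowest-order and highest-order parts, is asymptotically controllable. For accessible systems with asymptotically controllable lowest-order and highest-order parts, feasibility is necessary and sufficient for the existence of a controller.

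## 1. Introduction

Noisy measurements of a dynamical system are usually explained by a whole set $\Sigma$ of models, and a data-driven controller has to work for each of them [19]. For polynomial systems, the available designs use sum of squares (SOS) programming. The methods of [2, 3] search for a Lyapunov function shared by all systems in $\Sigma$. Those of [1, 4] search for a shared density function. They build on Rantzer's dual Lyapunov theorem [5], whose inequality is jointly convex in the density and the controller [6].

Our starting point is the design theorem of Huang, Camlibel, Carloni and van Waarde [1, Theorem 2]. It gives a sufficient SOS condition for a rational state feedback to drive almost all initial states of every system in $\Sigma$ to zero. This condition can fail even when every system in $\Sigma$ is controllable. It also requires the designer to choose the denominator of the density in advance.

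In this paper the density depends on the system, while the controller does not. The main contributions are as follows.

1. We give a convex density condition for dynamic feedback, which contains [1, Theorem 2] as a special case (Theorem 1).
2. We convert a family of densities depending polynomially on the unknown parameters into one controller. The conversion succeeds if and only if the densities, and their divergences, are comparable across $\Sigma$ (Theorem 2).
3. We give a hierarchy of SOS programs and prove a converse theorem for it under open-loop controllability assumptions (Theorem 4).

In comparison with earlier designs, the method has these features.

(i) It applies to data for which no common Lyapunov function exists and no smooth static feedback works.

(ii) The controller has one state per unknown parameter. It needs neither state derivatives nor persistent excitation during operation.

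(iii) The SOS constraints are scalar and require no S-lemma.

The rest of the paper is arranged as follows. Section 2 states the problem and Section 3 relates it to earlier work. Section 4 presents the results, Section 5 gives examples, and Section 6 contains the proofs. Section 7 concludes.

## 2. Notation and problem formulation

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm, $\mathbb R^n_*=\mathbb R^n\setminus\{0\}$, and $\mathbb B$ for the closed unit ball of $\mathbb R^\ell$. For a multi-index $k$ we put $\theta^k=\theta_1^{k_1}\cdots\theta_\ell^{k_\ell}$. Smooth means $C^\infty$. The letter $C$ denotes a positive constant that may change between occurrences.

### 2.2 Problem formulation

We use the setting of [1]. The unknown system is
$$\dot x=A_{\rm true}F(x)+B_{\rm true}G(x)u,\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,$$
where $F$ and $G$ are known polynomials and $F(0)=0$. Finitely many samples of $(x,u,\dot x)$ are available. The derivative samples contain additive noise of total energy at most $\Phi_{11}$. Some entries of $(A_{\rm true},B_{\rm true})$ may be known, and $\ell$ is the number of unknown ones.

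Let $\Sigma$ be the set of systems compatible with this information. We assume that $\Sigma$ is bounded, which holds under the rank assumption of [1]. Then $\Sigma$ is an ellipsoid, that is, an affine image of $\mathbb B$ that can be computed from the data [1, Sections 4.1 and 6.1]. Its members are therefore
$$\dot x=\mathbf f_\theta(x,u):=f_0(x)+g_0(x)u+\sum_{i=1}^{\ell}\theta_i\big(f_i(x)+g_i(x)u\big),\qquad\theta\in\mathbb B, \tag{1}$$
with known polynomials $f_i,g_i$ and $f_i(0)=0$. We call (1) *system $\theta$*. As in [1], noise affects the experiment but not the closed loop.

A *controller* is a system $u=K(x,\eta)$, $\dot\eta=L(x,\eta)$, where $K$ and $L$ are smooth for $x\ne0$ and $|K(x,\eta)|\le C|x|$ for $|x|\le1$. Static feedback is the case without $\eta$.

**Definition 1.** A controller *almost globally stabilizes* system $\theta$ if, for almost all $(x(0),\eta(0))$, the closed-loop solution exists for all $t\ge0$ and $x(t)\to0$. The data are *informative for almost global stabilization* if one controller does this for every $\theta\in\mathbb B$.

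This is the property that [1, Theorem 2] guarantees. It does not include Lyapunov stability.

**Problem 1.** Characterize informativity for almost global stabilization.

**Problem 2.** Given informative data, compute a controller by convex optimization.

## 3. Connection to previous work

For a pair $p=(\rho,\mu)$ of smooth functions on $\mathbb R^n_*$ with values in $\mathbb R$ and $\mathbb R^m$, define
$$R_ip=\nabla_x\cdot(\rho f_i+g_i\mu),\qquad D_\theta p=R_0p+\sum_{i=1}^\ell\theta_iR_ip .$$
We call $p$ *integrable* if $|\rho f_i+g_i\mu|/|x|$ is integrable on $\{|x|\ge1\}$ for $i=0,\dots,\ell$. We call $p$ a *certificate for system $\theta$* if it is integrable and
$$\rho>0,\qquad D_\theta p>0,\qquad |\mu|\le C|x|\rho\ \text{ for }|x|\le1 .$$

The hypotheses of [1, Theorem 2] imply that a single pair $(a,c)/b^\alpha$, with polynomials $a,b,c$, is a certificate for all $\theta\in\mathbb B$. The controller is then $u=c/a$. A common density is also used for robust design in [7].

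The following family shows the cost of this requirement:
$$\dot x=(1+|x|^2)\left(\begin{bmatrix}1&1\\-1&1\end{bmatrix}x+\begin{bmatrix}\theta\\1\end{bmatrix}u\right),\qquad|\theta|\le1 . \tag{2}$$
It arises when only the first entry of $B_{\rm true}$ is unknown, $\Phi_{11}=1$, and system $\theta=0$ is sampled without noise at $(x,u)=(0,1),(e_1,0),(e_2,0)$. Every member is a time change of a controllable linear system. Nevertheless, two obstructions occur.

1. *The conclusion of [1, Theorem 2] is unattainable by a smooth static feedback with $K(0)=0$.* Let $K'(0)=(k_1,k_2)$. For $\theta=\pm1$, the closed-loop linearizations have traces $2\pm k_1+k_2$. If both traces are nonpositive, then $k_2\le-2$, and the determinant $2+2k_2$ for $\theta=1$ is negative. So one of the two linearizations has an eigenvalue with positive real part. By the center-stable manifold theorem, only a null set of initial states of that system converges to zero.

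2. *No feedback admits a common radially unbounded strict Lyapunov function $V$.* Put $y_\pm=x_1\pm x_2$, and let $x^*$ minimize $V$ on $\{\max(|y_+|,|y_-|)\ge1\}$. Since $\nabla V(x^*)\neq0$, this point lies on the boundary. If $|y_+|=1\ge|y_-|$ there, then $\nabla V(x^*)$ is a positive multiple of $y_+\nabla y_+$. For $\theta=-1$ and every $u$, we have $y_+\dot y_+=(1+|x|^2)y_+(y_+-y_-)\ge0$, so $\dot V\geq0$. The case $|y_-|=1$ is the same with $\theta=1$.

Controller memory is known to help in such situations. Shakouri, Heidema and van Waarde [8] stabilize every compact set of stabilizable discrete-time linear systems by one nonlinear dynamic feedback. For nonlinear systems, the adaptive schemes of [9, 10, 11] start from a given family of Lyapunov functions and feedbacks. They do not provide a convex synthesis of that family.

We borrow several ideas from this and related literature.

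- Our weight $e^{\theta^\top\eta}$ is a density counterpart of the parameter-error term in [9], written in dual coordinates as in [12].
- Building densities by integration along trajectories is the method of [13], and polynomial approximation of densities is used in [14].
- Combining homogeneous approximations at zero and at infinity follows [15].
- Corollary 3 uses the selection argument of [16].

## 4. Methodology

Section 4.1 extends the density condition to dynamic feedback. Section 4.2 constructs its solutions from parameter-dependent certificates. Section 4.3 gives the SOS hierarchy and its converse.

### 4.1 A density condition for dynamic feedback

We now let $p=(\rho,\mu)$ depend also on a controller state $\eta\in\mathbb R^\ell$. The operators $R_i$ still act on $x$ only. For system $\theta$ we use the density $\rho(x,\eta)e^{\theta^\top\eta}$.

**Theorem 1.** *Let $\rho>0$, $\mu$ and $\nu$ be smooth on $\mathbb R^n_*\times\mathbb R^\ell$, with $\nu$ taking values in $\mathbb R^\ell$ and $|\mu|\le C|x|\rho$ for $|x|\le1$. Suppose that for every $\theta\in\mathbb B$:*

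*(i) $D_\theta p+\theta^\top\nu+\nabla_\eta\cdot\nu>0$;*

*(ii) for every integer $j\geq1$, the functions $e^{\theta^\top\eta}|\rho f_i+g_i\mu|/|x|$, $0\le i\le\ell$, are integrable on $\{|x|\ge1/j\}\times\mathbb R^\ell$, and $e^{\theta^\top\eta}(\rho+|\nu|)$ is integrable on $\{1/j\le|x|\le j\}\times\mathbb R^\ell$.*

*Then the controller $u=\mu/\rho$, $\dot\eta=\nu/\rho$ almost globally stabilizes every system in $\Sigma$.*

The proof is given in Section 6.2. The conditions are convex in $(\rho,\mu,\nu)$. Taking $\nu=0$ and $p=e^{-|\eta|^2}(a,c)/b^\alpha$ recovers [1, Theorem 2].

The useful new choice is $\nu_i=-R_ip$. It removes $\theta$ from (i), which becomes
$$R_0p-\sum_{i=1}^{\ell}\frac{\partial}{\partial\eta_i}R_ip>0 . \tag{3}$$
This is the model-based inequality $D_\theta p>0$ with $\theta_i$ replaced by $-\partial/\partial\eta_i$.

### 4.2 From a family of certificates to one controller

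Fix $\gamma>0$ and define
$$\psi(\eta)=(1+\gamma^{-1})\sqrt{1+\gamma^2|\eta|^2},\qquad \sigma=(z_0,z)=\frac{(1,\gamma\eta)}{\sqrt{1+\gamma^2|\eta|^2}} .$$
The point $\sigma$ lies in the hemisphere $\mathcal H=\{|\sigma|=1,\ z_0\ge0\}$. We have
$$\psi\ge(1+\gamma)|\eta|,\qquad \nabla\psi=(1+\gamma)z,\qquad \partial_{\eta_i}\sigma=\gamma z_0(e_i-z_i\sigma),$$
where $e_i$ is the unit vector along $z_i$.

For a polynomial $Q(\theta)=\sum_kQ_k\theta^k$, define
$$\mathcal TQ=\sum_kQ_kP_k,\qquad P_k=e^{\psi}(-\partial_\eta)^ke^{-\psi}.$$
A quadratic $\psi$ would give the Hermite polynomials. In our case $P_0=1$ and $P_{k+e_i}=(1+\gamma)z_iP_k-\partial_{\eta_i}P_k$. By induction, $P_k$ is a polynomial in $(\sigma,\gamma)$ and
$$P_k=z^k+O(\gamma)\quad\text{uniformly on }\mathcal H\text{ as }\gamma\to0. \tag{4}$$
We apply $\mathcal T$ in the same way when the coefficients $Q_k$ are functions of $x$.

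**Theorem 2.** *Let $p(x,\theta)=(\rho,\mu)$ be a polynomial in $\theta$ whose coefficients are integrable pairs, and put $h(\cdot,\theta)=D_\theta p(\cdot,\theta)$. The following are equivalent.*

*(i) For each $\theta\in\mathbb B$, the pair $p(\cdot,\theta)$ is a certificate for system $\theta$, and there is a constant $C$ such that*
$$\rho(x,\theta)\le C\rho(x,\theta'),\qquad h(x,\theta)\le Ch(x,\theta')\qquad(x\ne0,\ \theta,\theta'\in\mathbb B). \tag{5}$$

*(ii) For some $\gamma>0$,*
$$\mathcal T\rho>0,\qquad\mathcal Th>0,\qquad|\mathcal T\mu|\le C|x|\,\mathcal T\rho\ \text{ for }|x|\le1 . \tag{6}$$

*(iii) Condition (6) holds for all sufficiently small $\gamma>0$.*

*Whenever (6) holds, every system in $\Sigma$ is almost globally stabilized by*
$$u=\frac{\mathcal T\mu}{\mathcal T\rho},\qquad\dot\eta_i=-\frac{\mathcal T(R_ip)}{\mathcal T\rho},\quad i=1,\dots,\ell. \tag{7}$$

The proof is given in Section 6.3. The certificate for system $\theta$ need not be valid for any other system; see Example 1. Condition (5) restricts only the behavior as $x\to0$ and $|x|\to\infty$. The controller can be implemented with the bounded state $\sigma$ in place of $\eta$.

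**Remark 1.** Choose $b,\alpha,\beta,\epsilon$ as in [1], and let $p=(a(x,\theta),c(x,\theta))/b(x)^\alpha$ with $c(0,\theta)=0$. Then (6) holds if the polynomials $\mathcal Ta-\epsilon$ and $b^{\alpha+1}\mathcal Th-\beta$ are nonnegative on $\mathbb R^n\times\mathcal H$. These are two scalar constraints, affine in $(a,c)$, and they can be imposed by SOS programming.

If the individual certificates have a margin, no regularity in $\theta$ is needed.

**Corollary 3.** *Let $\rho_*$ and $h_*$ be positive functions on $\mathbb R^n_*$. Suppose that each system $\theta\in\mathbb B$ has a certificate $p$ such that, with $C$ depending on $\theta$,*
$$C^{-1}\rho_*\le\rho\le C\rho_*,\qquad D_\theta p\ge C^{-1}h_*,\qquad|R_ip|\le Ch_*\quad(0\le i\le\ell).$$
*Then some polynomial family satisfies Theorem 2(i). In particular, the data are informative for almost global stabilization.*

### 4.3 A complete hierarchy

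We now remove the choice of denominator. A *scaling* consists of vectors $w\in\mathbb Z^n$ and $v^0,v^\infty\in\mathbb Z^m$ with positive entries, and integers $d^0,d^\infty\ge0$. We require that, for all $\theta$, every monomial $x^ku^{k'}$ in the $i$th entry of $\mathbf f_\theta$ satisfies
$$k_1+\dots+k_n+v^0\cdot k'\ge1+d^0,\qquad w\cdot k+v^\infty\cdot k'\le w_i+d^\infty. \tag{8}$$
A scaling always exists: take unit weights, $d^0=0$ and $d^\infty$ large.

Keeping only the monomials with equality in the first inequality gives the *lowest-order part* $\mathbf f^{\rm low}_\theta$. The second inequality gives the *highest-order part* $\mathbf f^{\rm high}_\theta$ in the same way. For unit $v^0$ and $d^0=0$, the lowest-order part is the linearization.

Introduce the coordinates
$$x_i=\frac{s\,\xi_i}{(1-s)^{w_i}},\qquad u_j=\frac{s^{v^0_j}\,\bar u_j}{(1-s)^{v^\infty_j}},\qquad\lambda=\log\frac s{1-s}. \tag{9}$$
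The map $(\xi,s)\mapsto x$ is a diffeomorphism from $S^{n-1}\times(0,1)$ onto $\mathbb R^n_*$. Indeed, $\sum_i x_i^2(1-s)^{2w_i}/s^2$ decreases from $\infty$ to $0$ with nonzero derivative.

Let $\bar{\mathbf f}_\theta(\xi,s,\bar u)$ have $i$th entry equal to $s^{-1-d^0}(1-s)^{w_i+d^\infty}$ times the $i$th entry of $\mathbf f_\theta(x,u)$. By (8) it is a polynomial. It equals $\mathbf f_\theta^{\rm low}(\xi,\bar u)$ at $s=0$ and $\mathbf f_\theta^{\rm high}(\xi,\bar u)$ at $s=1$. Put
$$E=\operatorname{diag}(1-s+w_is),\qquad q=\xi^\top E\xi\ge1,\qquad\omega=s^{-d^0}(1-s)^{d^\infty}q .$$

Differentiating (9) gives $\dot\xi+E\xi\dot\lambda=q\,\omega^{-1}\bar{\mathbf f}_\theta$. In the time $\tau$ defined by $dt=\omega\,d\tau$, system $\theta$ thus becomes
$$\xi'=q\bar{\mathbf f}_\theta-\kappa E\xi,\qquad s'=s(1-s)\kappa,\qquad\text{where }\kappa:=\xi^\top\bar{\mathbf f}_\theta=\lambda'. \tag{10}$$
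This is a polynomial control system on the compact manifold $M=S^{n-1}\times[0,1]$, tangent to its boundary.

For functions $a:M\to\mathbb R$ and $c:M\to\mathbb R^m$, let $Z=a\,\bar{\mathbf f}_\theta(\xi,s,c/a)$. This expression is linear in $(a,c)$ and is defined even where $a$ vanishes. Given $\alpha>0$, set
$$\bar D_\theta(a,c)=\operatorname{div}_S\big(qZ-(\xi^\top Z)E\xi\big)+\big(s(1-s)\partial_s-\alpha\big)(\xi^\top Z).$$
Here $\operatorname{div}_SY=\operatorname{tr}\big((I-\xi\xi^\top)\partial_\xi Y\big)$ is the divergence on the sphere. Write $\bar D_\theta=\bar R_0+\sum_i\theta_i\bar R_i$.

Let $\mathcal Q$ be the set of polynomials in $(\xi,s,\sigma)$ of the form
$$\varsigma_0+\varsigma_1s(1-s)+\varsigma_2z_0+\pi_1(1-|\xi|^2)+\pi_2(1-|\sigma|^2),$$
where the $\varsigma_i$ are SOS and the $\pi_i$ are arbitrary polynomials. For $\alpha\ge\max_iw_i$ and $\gamma>0$, consider the following program.

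> Find polynomials $a(\xi,s,\theta)$ and $c(\xi,s,\theta)$ such that
> $$\mathcal Ta-1\in\mathcal Q,\qquad\mathcal T\big(\bar D_\theta(a,c)\big)-1\in\mathcal Q. \tag{11}$$

Once the degrees are bounded, (11) is a semidefinite program. A solution defines the controller
$$\bar u=\frac{\mathcal Tc}{\mathcal Ta},\qquad\dot\eta_i=-\frac{\mathcal T\big(\bar R_i(a,c)\big)}{\omega\,\mathcal Ta}, \tag{12}$$
with $u$ recovered from (9).

A system is *asymptotically controllable* if every initial state can be driven asymptotically to zero by a locally bounded measurable input. It is *accessible* if the Lie algebra generated by its constant-input vector fields has rank $n$ at every $x\neq0$. The next theorem is our main result.

**Theorem 4.** *Fix a scaling and consider the following statements.*

*(a) Every system in $\Sigma$ is asymptotically controllable.*

*(b) Program (11) is feasible for some $\alpha$ and $\gamma$.*

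*(c) The data are informative for almost global stabilization.*

*Then:*

1. *Statement (b) implies (c), with the controller (12). If $d^0=0$, almost all trajectories $x(t)$ converge exponentially.*
2. *If $\mathbf f^{\rm low}_\theta$ and $\mathbf f^{\rm high}_\theta$ are asymptotically controllable for all $\theta\in\mathbb B$, then (a) implies (b). Every sufficiently large $\alpha$ works, together with every sufficiently small $\gamma$, depending on $\alpha$.*
3. *If every system in $\Sigma$ is accessible or linear, then (c) implies (a).*

The proof is given in Section 6.5. Under the hypotheses of parts 2 and 3, the three statements are equivalent, which solves Problems 1 and 2. The data are then informative exactly when a designer who knew the true system could always drive it to zero in open loop.

For homogeneous families, where $\mathbf f_\theta=\mathbf f^{\rm low}_\theta=\mathbf f_\theta^{\rm high}$, the hypothesis of part 2 is (a) itself. The equivalence therefore holds for all accessible homogeneous families and for all linear ones. In general, that hypothesis is necessary for (b) up to null sets; see Remark 2.

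For accessible systems, a short random input removes the exceptional set of plant states.

**Corollary 5.** *Suppose that every system in $\Sigma$ is accessible and almost globally stabilized by a given controller. Given $x(0)\ne0$, choose $T>0$ such that, for all $\theta\in\mathbb B$, all solutions from $x(0)$ with $|u|\le1$ exist on $[0,nT]$. Apply $n$ successive constant inputs, with values uniform in the unit ball and durations uniform in $(0,T)$. Then start the controller from a Gaussian state. If these choices are independent, then for every $\theta\in\mathbb B$ and every $x(0)\neq0$ we have $x(t)\to0$ with probability one.*

## 5. Illustrative examples

**Example 1.** Consider $\dot x=\theta x^2+u$ with $|\theta|\le1$, and take $p=x^{-4}(1,\,-x-\theta x^2)$. Then $h=3x^{-4}$ and $R_1p=-2x^{-3}$. The pair $p(\cdot,\theta)$ is not a certificate for any $\theta'\ne\theta$. However, (5) holds trivially, and (7) gives
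$$u=-x-\psi'(\eta)x^2,\qquad\dot\eta=2x .$$
As a direct check, the function $2\log|x|+\psi(\eta)-\theta\eta$ has derivative $-2$ along the closed loop.

**Example 2.** For the family (2), take unit weights, $d^0=0$ and $d^\infty=2$. Each system and its two limiting parts are time changes of a controllable linear system. Hence (11) is feasible, and (12) gives exponential convergence from almost all initial states. By Section 3, the program of [1, Theorem 2] is infeasible for these data, whatever the denominator and the degrees.

**Example 3.** The compatible systems in [1, Example 2] have the form
$$\dot x_1=k_1x_1+k_2x_2+k_3x_1^2,\qquad\dot x_2=k_4u .$$
That paper uses the hand-picked denominator $b=x_1^2+(x_1+x_2+x_1^3)^2$. We take $w=(1,2)$, $v^0=1$, $v^\infty=3$, $d^0=0$ and $d^\infty=1$. Consider any data for which $k_3\ne0$ on $\Sigma$.

If $k_2k_4\ne0$ on $\Sigma$, then each system and its two limiting parts are feedback equivalent to a double integrator. So (11) is feasible. If $k_4=0$ for some system, its state $x_2$ is constant. If $k_2=0$, its state $x_1$ diverges from a half-line of initial values. Thus the data are informative exactly when $k_2k_4\neq0$ on $\Sigma$, and (11) is then feasible.

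**Example 4.** The strongest conceivable statement is that an individual certificate for each system always suffices. This is false. Consider
$$\dot x=(\theta_1-1)x+\theta_2x^2-\tfrac14x^3+x^4u,\qquad|\theta|\le1 .$$
This family arises when the last two coefficients are known, $\Phi_{11}=2$, and system $\theta=0$ is sampled without noise at $x=\pm1$, $u=0$.

For each $\theta$, the polynomial $r=1-\theta_1-\theta_2x+x^2/4+kx^4$ is positive for $x\ne0$ once $k$ is large. Then $p=(1,-kx)/(x^2r)$ is a certificate for system $\theta$, with $D_\theta p=x^{-2}$. Each system is also accessible and asymptotically controllable.

Now take $\theta=(\sqrt{1-\delta^2},\delta)$ with $0<\delta\le1/2$. Then $\theta_1-1\ge-2\delta^2/3$, and at $x=2\delta$ we obtain
$$\dot x\ge2\delta\,(\delta^2/3+8\delta^3u).$$
For any controller with $|u|\le C|x|$, this is positive when $\delta$ is small. No initial state $x>2\delta$ then converges to zero, so the data are not informative. Hence the uniformity assumption in Corollary 3 and the hypothesis in part 2 of Theorem 4 cannot simply be omitted.

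## 6. Proofs

### 6.1 A volume estimate

The following lemma is a form of the argument behind [5].

**Lemma 6.** *Let $Y$ be a smooth vector field on a manifold $W$ without boundary, equipped with a smooth volume element. Denote its flow by $\Phi_t$ and the maximal forward existence time by $t_+(y)$. Let $\varrho>0$ be smooth, let $\epsilon\ge0$, and suppose that $H:=\operatorname{div}(\varrho Y)-\epsilon\varrho>0$. If $\varphi\ge0$ is measurable and $\int_W\varphi\varrho<\infty$, then*
$$\int_0^{t_+(y)}e^{\epsilon t}\varphi(\Phi_ty)\,dt<\infty\qquad\text{for almost all }y\in W .$$

**Proof.** Let $J(t,y)>0$ be the Jacobian of $\Phi_{-t}$ at $y$. It is defined for $t$ below the backward existence time $t_-(y)$. Liouville's formula gives
$$\frac d{dt}\Big[e^{\epsilon t}\varrho(\Phi_{-t}y)J(t,y)\Big]=-e^{\epsilon t}H(\Phi_{-t}y)J(t,y).$$
The bracket is positive, so
$$\int_0^{t_-(y)}e^{\epsilon t}H(\Phi_{-t}y)J(t,y)\,dt\le\varrho(y).$$
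Multiply by $\varphi(y)$ and integrate over $W$. Tonelli's theorem and the substitution $y\mapsto\Phi_{-t}y$ yield
$$\int_WH(y)\int_0^{t_+(y)}e^{\epsilon t}\varphi(\Phi_ty)\,dt\,dy\le\int_W\varphi\varrho<\infty .$$
Since $H>0$, the claim follows. $\square$

### 6.2 Proof of Theorem 1

Fix $\theta\in\mathbb B$. Let $Y$ be the closed-loop vector field on $W=\mathbb R^n_*\times\mathbb R^\ell$, and let $\varrho=\rho e^{\theta^\top\eta}$. By (i),
$$\operatorname{div}(\varrho Y)=e^{\theta^\top\eta}\big(D_\theta p+\theta^\top\nu+\nabla_\eta\cdot\nu\big)>0 .$$
By (ii), Lemma 6 with $\epsilon=0$ applies to each function
$$\varphi_j=\mathbf 1_{\{|x|\ge1/j\}}\frac{|\dot x|}{|x|}+\mathbf 1_{\{1/j\le|x|\le j\}}\big(1+|\dot\eta|\big).$$
So for almost every initial state, all the $\varphi_j$ have finite integrals along the solution. Fix such a solution.

The functions $L_j(t)=\max(\log|x(t)|,-\log j)$ have finite total variation on $[0,t_+)$. In particular, $x$ is bounded.

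Suppose that $t_+<\infty$. Since $|\dot x|\le C|x|$ for $|x|\le1$, the norm $|x|$ is bounded away from zero. Thus $x$ remains in a compact annulus, and $\int|\dot\eta|\,dt<\infty$. The solution then stays in a compact subset of $W$, which contradicts $t_+<\infty$.

Hence $t_+=\infty$ and each $L_j$ converges. A limit larger than $-\log j$ would keep $x$ in a compact annulus for an infinite time, which is excluded. Therefore $x(t)\to0$. $\square$

### 6.3 Proof of Theorem 2

*The controller.* Assume (6). Put $\tilde p=e^{-\psi}\mathcal Tp$ and $\nu_i=-R_i\tilde p=-e^{-\psi}\mathcal T(R_ip)$. The definition of $\mathcal T$ gives
$$-\partial_{\eta_i}\big(e^{-\psi}\mathcal TQ\big)=e^{-\psi}\mathcal T(\theta_iQ).$$
The left-hand side of (3) for $\tilde p$ is therefore
$$e^{-\psi}\mathcal T\Big(R_0p+\sum_i\theta_iR_ip\Big)=e^{-\psi}\mathcal Th>0 .$$
The $P_k$ are bounded, and $e^{\theta^\top\eta-\psi}\le e^{-\gamma|\eta|}$ for $\theta\in\mathbb B$. So condition (ii) of Theorem 1 follows from the integrability and smoothness of the coefficients of $p$. That theorem yields (7).

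For the equivalence, let $N$ bound the degrees of $p$ and $h$ in $\theta$. On polynomials of degree at most $N$, use the norm $\|Q\|=\max_{\mathbb B}|Q|$.

*(i) implies (iii).* By (4) and equivalence of norms,
$$|\mathcal TQ-Q(z)|\le C_N\gamma\|Q\|\qquad(\gamma\le1).$$
For $Q=\rho(x,\cdot)$ and $Q=h(x,\cdot)$, condition (5) gives $Q(z)\ge\|Q\|/C$. Hence $\mathcal TQ\ge\|Q\|/(2C)$ for all small $\gamma$, uniformly in $x$.

By interpolation, the coefficients of $\mu$ are fixed linear combinations of its values at finitely many points of $\mathbb B$. For $|x|\le1$, this gives
$$|\mathcal T\mu|\le C|x|\,\|\rho(x,\cdot)\|\le C|x|\,\mathcal T\rho .$$

*(iii) implies (ii)* trivially.

*(ii) implies (i).* For $\theta\in\mathbb B$, let $\pi_\theta$ be the probability density proportional to $e^{\theta^\top\eta-\psi}$. All derivatives of $e^{-\psi}$ are $O(e^{-(1+\gamma)|\eta|})$. Integration by parts therefore gives
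$$Q(\theta)=\int_{\mathbb R^\ell}(\mathcal TQ)\,\pi_\theta\,d\eta . \tag{13}$$
Averaging (6) in this way shows that each $p(\cdot,\theta)$ is a certificate for system $\theta$.

The set of polynomials $Q$ with $\deg Q\le N$, $\|Q\|=1$ and $\mathcal TQ\ge0$ is compact. For each of its elements, (13) shows first that $\mathcal TQ\not\equiv0$, and then that $Q>0$ on $\mathbb B$. By compactness, its elements have a common positive lower bound on $\mathbb B$. Applying this to the normalizations of $\rho(x,\cdot)$ and $h(x,\cdot)$ proves (5). $\square$

### 6.4 Proof of Corollary 3

The certificate for system $\theta$ satisfies $D_{\theta'}p\ge h_*/(2C)$ for all $\theta'$ near $\theta$. Cover $\mathbb B$ by finitely many such neighborhoods, with certificates $p^j$. Take a subordinate partition of unity $\chi_j$.

For the family $\sum_j\chi_j(\theta)p^j$, the ratios $\rho/\rho_*$ and $h/h_*$ lie between two positive constants. Changing each $\chi_j$ by at most $\delta$ changes these ratios by at most $C\delta$. We may thus replace the $\chi_j$ by polynomials. The resulting family satisfies (5), has integrable coefficients, and has $|\mu|\le C|x|\rho_*$ for $|x|\le1$. $\square$

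### 6.5 Proofs of Theorem 4 and Corollary 5

**Part 1.** Define $\rho_\circ>0$ on $\mathbb R^n_*$ by $\rho_\circ\,dx=\omega e^{-\alpha\lambda}\,d\xi\,d\lambda$. Given a solution of (11), put
$$\rho=\rho_\circ a,\qquad\mu_j=\rho_\circ\,s^{v^0_j}(1-s)^{-v^\infty_j}c_j .$$
The quantity $\nabla\cdot(\rho f)\,dx$ is the Lie derivative of the measure $\rho\,dx$ along $f$, so it may be computed in the coordinates $(\xi,\lambda)$. There the vector field of system $\theta$ is $\omega^{-1}(\xi',\lambda')$, and $\partial_\lambda=s(1-s)\partial_s$. Therefore
$$(D_\theta p)\,dx=e^{-\alpha\lambda}\bar D_\theta(a,c)\,d\xi\,d\lambda,\qquad\text{that is,}\qquad R_ip=\rho_\circ\,\omega^{-1}\bar R_i(a,c).$$

Elements of $\mathcal Q$ are nonnegative on $M\times\mathcal H$. Thus $\mathcal T\rho>0$ and $\mathcal Th>0$. Since $|x|\ge e^\lambda\ge s$, we have $s\le1/2$ when $|x|\le1$. There $|\mathcal T\mu|/\mathcal T\rho\le Cs\le C|x|$. This proves (6).

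On $\{|x|\ge1\}$, the variable $s$ is bounded away from zero. For each coefficient of $p$, condition (8) gives
$$\frac{|\rho f_i+g_i\mu|}{|x|}\,dx\le Ce^{(\max_l w_l-1-\alpha)\lambda}\,d\xi\,d\lambda .$$
This is integrable because $\alpha\ge\max_lw_l$. Theorem 2 applies, and (7) becomes (12).

If $d^0=0$, then $\omega$ is bounded, so $\mathcal Th\ge2\epsilon\,\mathcal T\rho$ for some $\epsilon>0$. Apply Lemma 6 with this $\epsilon$ and with
$$\varrho=e^{\theta^\top\eta-\psi}\,\mathcal T\rho,\qquad\varphi=|x|^{\alpha+1}\mathbf 1_{\{|x|\le1\}}.$$
The product $\varphi\varrho$ is integrable, because $|x|\le Ce^\lambda$ on $\{|x|\le1\}$. Hence $\int_0^\infty e^{\epsilon t}|x|^{\alpha+1}dt<\infty$ along almost every solution. Since $|\dot x|\le C|x|$ near zero, for large $t$ we obtain
$$|x(t)|^{\alpha+1}\le C\int_t^{t+1}|x|^{\alpha+1}\,dt'=O(e^{-\epsilon t}).$$

**Part 2.** We proceed in three steps.

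*Step 1: descent from every point.* We claim that for each $(y,\theta)\in M\times\mathbb B$, some continuous input $\bar u$ on a finite interval $[0,T]$ gives
$$\int_0^T\kappa\,d\tau<-1 \tag{14}$$
along the solution of (10) starting at $y$.

If $0<s<1$, the integral is the increment of $\lambda$ along a solution of system $\theta$.

If $s=1$, then $s$ remains constant. Put $\lambda(\tau)=\int_0^\tau\kappa$. The substitutions
$$x_i=e^{w_i\lambda}\xi_i,\qquad u_j=e^{v_j^\infty\lambda}\bar u_j,\qquad dt=e^{-d^\infty\lambda}q\,d\tau \tag{15}$$
turn (10) into $\dot x=\mathbf f^{\rm high}_\theta(x,u)$. If $s=0$, the same substitutions with unit $w$, and with $v^0,d^0$ in place of $v^\infty,d^\infty$, give $\dot x=\mathbf f_\theta^{\rm low}(x,u)$.

In each case, take an input that drives $x$ to zero, and stop when $\lambda$ has first decreased by $2$. Up to that time, $x$ stays in a compact subset of $\mathbb R^n_*$. So $T$ is finite and $\bar u$ is bounded. Approximating $\bar u$ in $L^1$ by uniformly bounded continuous inputs gives (14).

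*Step 2: a smooth solution.* For a fixed input, (14) is an open condition on $(y,\theta)$. By compactness, there are finitely many smooth functions $\chi_j\ge0$ on $M\times\mathbb B$ with $\sum_j\chi_j=1$, and inputs $\bar u^j$ on $[0,T_j]$, such that (14) holds for $\bar u^j$ on the support of $\chi_j$. These choices do not depend on $\alpha$.

Fix $j$ and $\theta$. Let $X$ be the vector field (10) with input $\bar u^j(\tau)$. Its flow $\Phi_\tau$ consists of diffeomorphisms of $M$ that depend smoothly on $\theta$. For a smooth function $\zeta$ on $M$, the product rule gives
$$\bar D_\theta\big(\zeta,\zeta\bar u^j(\tau)\big)=X\zeta+(\Delta-\alpha\kappa)\zeta,\qquad\Delta:=\operatorname{div}_S\xi'+s(1-s)\partial_s\kappa .$$
Define $\zeta^j_\tau\ge0$ by
$$\zeta^j_\tau(\Phi_\tau y)=\chi_j(y,\theta)\exp\int_0^\tau(\alpha\kappa-\Delta)\,d\tau',$$
where the integrand is evaluated along the solution from $y$. Differentiating in $\tau$ gives
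$$\partial_\tau\zeta^j_\tau+\bar D_\theta\big(\zeta^j_\tau,\zeta^j_\tau\bar u^j(\tau)\big)=0 .$$
By (14), we have $\zeta^j_{T_j}\le Ce^{-\alpha}$, with $C$ independent of $\alpha$ and $\theta$. Now put
$$(a,c)=\sum_j\int_0^{T_j}\big(\zeta^j_\tau,\ \zeta^j_\tau\bar u^j(\tau)\big)\,d\tau .$$
These functions are smooth on $M\times\mathbb B$. We have $a>0$, since at each point some $\zeta_0^j=\chi_j$ is positive. Moreover,
$$\bar D_\theta(a,c)=\sum_j\big(\chi_j-\zeta^j_{T_j}\big)\ge1-Ce^{-\alpha},$$
which is positive for all large $\alpha$.

*Step 3: an SOS solution.* Fix such an $\alpha\geq\max_i w_i$. Smooth functions on $M\times\mathbb B$ can be approximated by polynomials in the $C^1$ norm. The operator $\bar D_\theta$ has order one and bounded coefficients. After approximation and multiplication by a constant, we may therefore assume that $a$ and $c$ are polynomials with $a\ge2$ and $\bar D_\theta(a,c)\ge2$ on $M\times\mathbb B$.

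By (4), both polynomials in (11) are then strictly positive on $M\times\mathcal H$ for all small $\gamma$.

Putinar's theorem [17] states that an Archimedean quadratic module contains every polynomial that is strictly positive on the set it defines. The module $\mathcal Q$ defines $M\times\mathcal H$. It is Archimedean, since it contains $1-|\xi|^2$, $1-|\sigma|^2$ and $1-s^2=(1-s)^2+2s(1-s)$. Hence (11) is feasible.

**Part 3 and Corollary 5.** If (c) holds, Fubini's theorem shows that almost every state of each system can be driven to zero. For a linear system these states form a subspace, which must be all of $\mathbb R^n$.

For an accessible system we use Krener's theorem [18] in the following form. From any $x(0)\ne0$, there are $n$ constant inputs in the open unit ball, and arbitrarily short positive durations, at which the map from the durations to the endpoint has rank $n$.

The Jacobian determinant of this map is analytic in the input values and the durations, which range over a connected open set. It is therefore nonzero almost everywhere. Consequently, the endpoint of the random input in Corollary 5 has an absolutely continuous distribution.

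With probability one, this endpoint and the independent initial controller state avoid the exceptional null set of the controller. This proves Corollary 5. It also shows that every initial state can be driven to zero, which is (a). $\square$

**Remark 2.** If (11) is feasible, both limiting parts are asymptotically controllable from almost every state. Indeed, (13) gives $a\ge1$ and $\bar D_\theta(a,c)\ge1$ on $M\times\mathbb B$. Freeze $s=0$ or $s=1$, and use $\bar u=c/a$ in the system for $(\xi,\lambda)\in S^{n-1}\times\mathbb R$. Apply Lemma 6 with $\varrho=ae^{-\alpha\lambda}$ and $\varphi=\mathbf 1_{\{\lambda\ge-j\}}$. Almost every solution spends a finite time in each set $\{\lambda\ge-j\}$. Since $\lambda'$ is bounded, $\lambda\to-\infty$, and the substitutions (15) give the claim.

## 7. Conclusion

We have shown that convex density-based design from noisy data does not require a density common to all compatible systems. Comparable certificates for the individual systems can be merged into one controller, with one state per unknown parameter. For accessible systems whose lowest-order and highest-order parts are asymptotically controllable, an SOS hierarchy is feasible exactly when the data are informative.

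Some limitations remain. As in [1, Theorem 2], the guarantee is convergence rather than Lyapunov stability. The programs have more indeterminates than those of [1], and we have neither degree bounds nor numerical tests. Example 4 shows that some uniformity is unavoidable, but we have not determined the weakest such condition for families with degenerate limiting parts.
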